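\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Loo}{L_{\omega_1,\omega}}
\newcommand{\Sat}{S_{\mathrm{at}}}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\tp}{tp}

\title{The complexity of excellence and uncountable categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\omega$-stability and excellence of atomic classes are complete coanalytic properties, with or without $\aleph_1$-categoricity. Being $\aleph_1$-categorical with arbitrarily large models is complete for differences of analytic sets.
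\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sh87}, Shelah studied categoricity in $\Loo$ through two properties of the class of atomic models of a countable first-order theory: $\omega$-stability and excellence. Here we determine how complicated these properties are. We regard complete theories as points of Cantor space, and all the properties below refer to their atomic models. Completeness is meant with respect to Borel reductions.

\begin{theorem}\label{main}
\begin{enumerate}[(a)]
\item Each of the following properties of a theory is complete coanalytic:
\begin{enumerate}[(i)]
\item being $\omega$-stable;
\item being excellent;
\item being $\omega$-stable and $\aleph_1$-categorical;
\item being excellent and categorical in every uncountable cardinal.
\end{enumerate}
\item The property of being $\aleph_1$-categorical with arbitrarily large models is complete for differences of two analytic sets.
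\end{enumerate}
\end{theorem}

In particular the property in (b) is neither analytic nor coanalytic. For elementary classes, $\aleph_1$-categoricity is an arithmetical property of the theory \cite{AM}, and large models come for free.

The closest earlier work is Baldwin's paper \cite{Bal12} with its appendix by Marker. They show that $\omega$-stability is coanalytic and that excellence is at worst $\Pi^1_2$. This is enough for absoluteness, but leaves the exact complexity open. Our lower bound in (a) uses the idea behind Deissler's rank for minimal models \cite{Dei}; compare also \cite{Mal}.

Most of the work goes into the lower bound in (b). Baldwin, Laskowski and Shelah \cite{BLS} ask whether an $\aleph_1$-categorical atomic class must have arbitrarily large models. We need a Borel family of such classes in which the existence of large models detects an infinite branch of a given tree. The construction adapts the torsors and finitely supported changes of section of Hart and Shelah \cite{HS}, as presented by Baldwin and Kolesnikov \cite{BK}.

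Theorem~\ref{main} is proved in ZFC. For categoricity with no accompanying hypothesis we obtain the lower bound in ZFC, but the matching upper bound only under Shelah's assumptions on cardinal arithmetic (Corollary~\ref{wgch}).

Section~2 gives the definitions and the results we quote. In section~3 we prove part (a), and in section~4 we give the construction and prove part (b).

\section{Atomic classes}

\subsection{Definitions}
Fix a countable relational language with infinitely many symbols of each arity. Any other countable language is regarded as part of this one, with functions replaced by their graphs. The complete theories with an infinite atomic model form a Borel subset of Cantor space, and $T$ always denotes one of them. A \emph{model of $T$} will mean an atomic model. The countable model $M_T$ is unique, and its elementary diagram can be constructed arithmetically from $T$. Every countable atomic set is contained in a countable model.

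For an atomic set $A$, let $\Sat(A)$ be the set of complete types $\tp(\bar a/A)$ of finite tuples such that $A\cup\bar a$ is atomic. By Vaught's argument, $T$ has an uncountable model if and only if some type in $\Sat(M_T)$ is not realised in $M_T$. We say that $T$ is \emph{$\omega$-stable} if $\Sat(M_T)$ is countable.

A countable atomic set $A$ is \emph{good} if every consistent formula over $A$ belongs to an isolated type over $A$. A type $p$ over $C$ \emph{splits} over $B\subseteq C$ if it contains $\phi(\bar x,\bar c)\wedge\neg\phi(\bar x,\bar c')$ for some $\bar c,\bar c'$ with the same type over $B$.

An \emph{independent $m$-system} is a family $(M_s)_{s\subsetneq m}$ of elementary submodels of a countable model, increasing with $s$, with the following property. For each non-empty $s$, the set $A_s=\bigcup_{t\subsetneq s}M_t$ is good, and for each tuple $\bar a$ from $M_s$ there is a finite subset of $A_s$ over which $\tp(\bar a/\bigcup_{t\not\supseteq s}M_t)$ does not split. We say that $T$ is \emph{excellent} if it is $\omega$-stable and the union of every independent $m$-system is good, for all $m\geqslant 2$. See \cite[Part~IV]{Bal09} for a full account.

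\subsection{Known results}

\begin{fact}[Shelah \cite{Sh87}; see {\cite[Part IV]{Bal09}}]\label{shelah}
Let $T$ be $\omega$-stable, let $M$ be a countable model, and let $p=\tp(\bar a/M)\in\Sat(M)$.
\begin{enumerate}[(i)]
\item For every model $N\succ M$, the type $p$ extends to a type in $\Sat(N)$.
\item There is a countable model which is prime over $M\cup\bar a$.
\item If $T$ is excellent and $\aleph_1$-categorical, then it is categorical in every uncountable cardinal.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{BLS}}]\label{bls}
If $T$ is $\aleph_1$-categorical and has a model of cardinality $(2^{\aleph_0})^+$, then it is $\omega$-stable.
\end{fact}

\begin{fact}[Keisler \cite{Kei70}, Morley \cite{Mor}; see \cite{Kei71}]\label{km}
In a Borel family of $\Loo$-sentences, having an uncountable model and having arbitrarily large models are both analytic conditions. A sentence with arbitrarily large models has a model containing a non-constant sequence, indexed by $\Q$, which is indiscernible for first-order formulas.
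\end{fact}

The countable witnesses for the two conditions are a weak model in the sense of Keisler's completeness theorem, and a Skolem hull of an infinite indiscernible sequence.

\subsection{From sentences to theories}
Our examples are most easily described by $\Loo$-sentences. The next lemma converts them into theories.

\begin{lemma}\label{morleyise}
Let $z\mapsto M_z$ be a Borel family of countably infinite structures, and let $\alpha<\omega_1$. Suppose each $M_z$ is the only countable model of some $\Pi_{\alpha+1}$ sentence $\phi_z$ of $\Loo$. Then there is a Borel map $z\mapsto T_z$ such that taking reducts gives a bijection from the isomorphism types of models of $T_z$ to those of models of $\phi_z$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Mon}, in a countable structure with a $\Pi_{\alpha+1}$ Scott sentence every automorphism orbit is defined by a $\Sigma_\alpha$ formula. So two tuples of $M_z$ are in the same orbit exactly when they satisfy the same $\Sigma_\alpha$ formulas. This is given by the back-and-forth relations of level $\alpha$, and hence is Borel in $z$.

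Expand $M_z$ to $M_z^+$ by a predicate for the orbit of each tuple, and let $T_z$ be its theory. Then $M_z^+$ is atomic, so the models of $T_z$ are the structures back-and-forth equivalent to it. Their reducts satisfy $\phi_z$. Conversely, each model of $\phi_z$ has exactly one such expansion, given by the formulas which define the orbits.
\end{proof}

\section{The coanalytic properties}

\begin{prop}\label{upper}
The four properties in Theorem~\ref{main}(a) are coanalytic.
\end{prop}

\begin{proof}
The relation $p\in\Sat(M_T)$ is arithmetical in $(p,T)$. The points at which a Borel set has a countable section form a coanalytic set \cite[29.19]{Kec}, which gives (i).

Given the elementary diagram of $M_T$, it is an arithmetical condition on a subset to be good, and on a finite family of subsets to be an independent system. So (ii) is the conjunction of (i) with an arithmetical condition quantified universally over such families.

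For (iii), let $T$ be $\omega$-stable. We claim that it is $\aleph_1$-categorical if and only if
\begin{enumerate}[(A)]
\item some $p\in\Sat(M_T)$ is not realised in $M_T$, and
\item no uncountable model $N\succ M_T$ omits a type from $\Sat(M_T)$.
\end{enumerate}
Call a model $N$ of cardinality $\aleph_1$ \emph{saturated} if it realises every type in $\Sat(M)$ for every countable $M\prec N$. As all countable models are isomorphic, (B) says that every model of cardinality $\aleph_1$ is saturated. Condition (A) is necessary for categoricity. So it is enough to show that, given (A), there is exactly one saturated model.

Using Fact~\ref{shelah}(i), build a continuous chain $(M_\beta)_{\beta<\omega_1}$ of countable models in which $M_{\beta+1}$ realises all of $\Sat(M_\beta)$. Its union has cardinality $\aleph_1$ by (A), and is saturated by Fact~\ref{shelah}(i).

Now let $N$ and $N'$ be saturated, let $f\colon M\to M'$ be an isomorphism between countable elementary submodels, and let $a\in N$. Choose $a'\in N'$ realising $f(\tp(a/M))$. The prime model over $M\cup\{a\}$ embeds in $N$ over that set, and in $N'$ by a map extending $f$ and sending $a$ to $a'$. So $f$ extends to a countable elementary submodel containing $a$. A back-and-forth of length $\omega_1$ gives $N\cong N'$, and the claim follows.

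Condition (B) is coanalytic by Fact~\ref{km}. Since $\Sat(M_T)$ is countable and arithmetical in $T$, all its members are $\Delta^1_1(T)$, by the effective perfect set theorem \cite[4F.1]{Mos}. So the quantifier in (A) can be restricted to $\Delta^1_1(T)$, and the resulting condition is coanalytic \cite[4D.3]{Mos}. This proves (iii). By Fact~\ref{shelah}(iii), property (iv) is the conjunction of (ii) and (iii).
\end{proof}

For the lower bound, let $\Lambda$ be a linear order with underlying set $\omega$. Let $\psi_\Lambda$ be the $\Loo$-sentence, in binary relations ``$d(x,y)=l$'' for $l\in\Lambda$, which says that:
\begin{itemize}
\item the universe is non-empty, and $d$ is a symmetric function from pairs of distinct points to $\Lambda$;
\item among the three distances between three distinct points, the largest occurs exactly twice;
\item for every $x$ and every $l\in\Lambda$ there is $y$ with $d(x,y)=l$.
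\end{itemize}
The set $U_\Lambda$ of finite subsets of $\Lambda$ is a model, with $d(x,y)=\max(x\mathbin{\triangle}y)$.

\begin{lemma}\label{ultrametric}
The finite isometries between any two models of $\psi_\Lambda$ form a back-and-forth system. If $\Lambda$ is well-ordered then no model of $\psi_\Lambda$ is properly contained in another, so all its models are countable. Otherwise, $U_\Lambda$ is contained in a model which realises $2^{\aleph_0}$ types over it.
\end{lemma}

\begin{proof}
Let $f$ be an isometry with finite non-empty domain $A$, and let $x\notin A$. Choose $a\in A$ with $l=d(x,a)$ least, and choose $y$ with $d(y,f(a))=l$. If $b\in A\minus\{a\}$ then $d(a,b)\neq l$, since otherwise $d(x,b)<l$. Hence $y\neq f(b)$, and both $d(x,b)$ and $d(y,f(b))$ equal $\max(l,d(a,b))$. So $f$ extends by $x\mapsto y$.

Suppose $\Lambda$ is well-ordered, $U\subsetneq U'$ are models, and $x\in U'\minus U$. Choose $a\in U$ with $l=d(x,a)$ least, and $b\in U$ with $d(a,b)=l$. Then $d(x,b)<l$, a contradiction.

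Finally, suppose $l_0>l_1>\cdots$ in $\Lambda$. Let $U'$ consist of those subsets of $\Lambda$ which have only finitely many elements outside $\{l_i : i<\omega\}$. Each non-empty member of $U'$ has a maximum, and the same formula for $d$ makes $U'$ a model containing $U_\Lambda$. Let $x,y\subseteq\{l_i : i<\omega\}$ be infinite and first differ at $l_j$. Then $a=x\cap\{l_0,\ldots,l_j\}$ satisfies $d(x,a)<l_j=d(y,a)$, so $x$ and $y$ have different types over $U_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Apply Lemma~\ref{morleyise} to the disjoint union of $U_\Lambda$ and an infinite set $D$ with no structure. We get a Borel map $\Lambda\mapsto T_\Lambda$.

If $\Lambda$ is well-ordered, then a model is determined by $|D|$, and an elementary extension can only add points to $D$. So $T_\Lambda$ is $\omega$-stable and categorical in every infinite cardinal. The union of an independent system is itself a model, and hence is good. Thus all four properties hold.

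If $\Lambda$ is not well-ordered, then $T_\Lambda$ is not $\omega$-stable by Lemma~\ref{ultrametric}, so all four properties fail. The set of well-orders is complete coanalytic, so Proposition~\ref{upper} finishes the proof.
\end{proof}

\begin{cor}\label{wgch}
Every coanalytic set reduces to categoricity in any given uncountable cardinal $\lambda$, and to categoricity in all uncountable cardinals. If $2^{\aleph_0}<2^{\aleph_1}$ then $\aleph_1$-categoricity is complete coanalytic. If $2^{\aleph_n}<2^{\aleph_{n+1}}$ for all $n<\omega$ then so is categoricity in all uncountable cardinals.
\end{cor}

\begin{proof}
If $\Lambda$ is not well-ordered, then $T_\Lambda$ has two models with $|D|=\lambda$ whose other parts have cardinalities $\aleph_0$ and $\aleph_1$. So the same reduction proves the first statement. By \cite{Sh87}, $\aleph_1$-categoricity implies $\omega$-stability under the first hypothesis, and categoricity in every $\aleph_n$ implies excellence under the second. The two properties then coincide with (iii) and (iv).
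\end{proof}

\section{Large models}

By a \emph{tree} we mean a subset of $\Z^{<\omega}$ which is closed under initial segments. Theorem~\ref{main} uses the case $n=1$ of the next proposition, but the proof is the same for all $n$.

\begin{prop}\label{trees}
Let $n\geqslant 1$. For each tree $\tau$ there is an $\Loo$-sentence $\phi_\tau$ with no finite models such that
\begin{enumerate}[(i)]
\item $\phi_\tau$ has exactly one model in each of the cardinalities $\aleph_0,\ldots,\aleph_n$;
\item $\phi_\tau$ has arbitrarily large models if and only if $\tau$ has an infinite branch.
\end{enumerate}
The quantifier complexity of $\phi_\tau$ is bounded independently of $\tau$, and its countable model can be chosen as a Borel function of $\tau$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}(b) assuming Proposition~\ref{trees}]
By Fact~\ref{bls}, the property is the conjunction of (a)(iii), which is coanalytic, with having arbitrarily large models, which is analytic by Fact~\ref{km}.

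Conversely, let $A$ be an analytic and $B$ a coanalytic subset of Cantor space. There are Borel maps $z\mapsto\tau_z$ and $z\mapsto\Lambda_z$ such that $z\in A$ exactly when $\tau_z$ has an infinite branch, and $z\in B$ exactly when $\Lambda_z$ is well-ordered. By Lemma~\ref{morleyise} there is a Borel map $z\mapsto T_z$ such that the models of $T_z$ correspond to disjoint unions of a model of $\phi_{\tau_z}$ and a model of $\psi_{\Lambda_z}$.

If $z\notin B$, then either part can be countable while the other has cardinality $\aleph_1$, so $T_z$ is not $\aleph_1$-categorical. If $z\in B$, then the second part is always a copy of $U_{\Lambda_z}$. So $T_z$ is $\aleph_1$-categorical, and it has arbitrarily large models exactly when $z\in A$. We have reduced $A\cap B$ to the property in (b).
\end{proof}

In a model of $\phi_\tau$, a choice of sections will determine a colouring of the finite subsets of a set $D$. When $D$ is large, part of this colouring survives every change of sections, and traces out a branch of $\tau$. When $D$ is small, nothing survives.

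\begin{notation}
Fix $\tau$ and put $k=n+1$. A \emph{face} of a set is a subset of size $k$, and the letter $s$ always denotes a face.

A \emph{frame} on a set $X$ consists of the following data, for each finite $u\subseteq X$ with $|u|>k$: a $\Z$-torsor $P(s,u)$ for each face $s$ of $u$, and a map
\[\sigma_u\colon \prod_{s\subseteq u}P(s,u)\to\Z\]
such that adding $1$ to any one argument adds $1$ to the value. Given two frames on $X$, we may choose isomorphisms $P(s,u)\to P'(s,u)$ freely for all but one face of each $u$. There is then a unique choice for the last face which preserves $\sigma_u$.

A \emph{marking} of a finite set $t\subseteq X$ is a choice $p$ of a point of $P(s,u)$ for all $s\subsetneq u\subseteq t$. It gives each such $u$ a \emph{colour}, namely the value of $\sigma_u$ at the chosen points. The marking is \emph{bad} if there is a sequence $(c_{k+1},\ldots,c_{|t|})\notin\tau$ such that every such $u$ has colour $c_{|u|}$.

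For $x\in t$, an \emph{$x$-marking} is a choice of points for just those pairs $(s,u)$ with $x\in u\minus s$. We write $p|x$ for the $x$-marking obtained by restricting $p$. Each $u\minus s$ is non-empty, so $p$ is determined by the $p|x$ for $x\in t$.
\end{notation}

Let $t$ be a finite set with a frame, with $|t|>2k$. A \emph{diagram} over $t$ consists of disjoint sets $Q(s)$, one for each face of $t$, and partial functions
\[\lambda_x\colon \prod_{s\subseteq t\minus\{x\}}Q(s)\longrightarrow\{x\text{-markings of }t\}\qquad(x\in t),\]
subject to the following condition, where $q|x=(q_s)_{s\subseteq t\minus\{x\}}$.
\begin{itemize}
\item[$(*)$] There is no $q\in\prod_{s\subseteq t}Q(s)$ and bad marking $p$ such that $\lambda_x(q|x)=p|x$ for every $x\in t$.
\end{itemize}
We regard a diagram as a relational structure, with a predicate for each $Q(s)$ and a relation for each possible value of each $\lambda_x$.

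\begin{lemma}\label{fraisse}
The finite diagrams over $t$ form a Fra\"iss\'e class.
\end{lemma}

\begin{proof}
There are countably many up to isomorphism, and the class is closed under substructures. Let $B$ and $C$ be diagrams meeting in a common substructure $A$, possibly empty. Give $B\cup C$ only those values of the $\lambda_x$ which come from $B$ or from $C$.

A tuple $q$ violating $(*)$ would have entries $q_s\in B\minus A$ and $q_{s'}\in C\minus A$. Since $|t|>2k$, there is $x\in t\minus(s\cup s')$. Then $q|x$ includes both entries, so $\lambda_x(q|x)$ is undefined, a contradiction.
\end{proof}

A \emph{block} is a finite set $t$ with $|t|>2k$, together with a frame on $t$ and a copy of the Fra\"iss\'e limit of the finite diagrams over it. We view a block as a single countable structure, whose elements are those of $t$, of the torsors and of the sets $Q(s)$.

The extension axioms for the Fra\"iss\'e limit do not force the $Q(s)$ to be countable, so we add some structure which does. For each $m>2k$, fix a block $K_m$ on a set of size $m$, and a countable group $\Gamma_m$ of automorphisms of $K_m$ which is dense in the topology of pointwise convergence. An \emph{atlas} on a block $K$ is a set of the form $e\Gamma_m$, where $e\colon K_m\to K$ is an isomorphism.

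\begin{lemma}\label{blocks}
Let $K$ and $K'$ be blocks, and let $\theta$ be an isomorphism between their underlying framed sets. Let $h$ be an isomorphism between finite substructures of their diagrams, whose languages are identified by $\theta$. Then $\theta\cup h$ extends to an isomorphism $K\to K'$. In particular every block has an atlas. If atlases on $K$ and $K'$ are given, the extension can be chosen to carry one to the other.
\end{lemma}

\begin{proof}
Since $\theta$ preserves bad markings, the two diagrams are limits of the same Fra\"iss\'e class. So there is an extension $g$.

Let the atlases be $e\Gamma_m$ and $e'\Gamma_m$. Let $F\subseteq K$ be a finite set containing the underlying set $t$, the domain of $h$, and a point of each of the finitely many torsors. Choose $\gamma\in\Gamma_m$ which agrees with $e'^{-1}ge$ on $e^{-1}(F)$. Then $e'\gamma e^{-1}$ carries the first atlas to the second, and agrees with $g$ on $F$. It commutes with the action of $\Z$, so it agrees with $\theta$ on the whole of each torsor.
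\end{proof}

We can now describe the models of $\phi_\tau$. Each consists of the following.
\begin{description}
\item[1. Frame] An infinite set $D$ with a frame on it.
\item[2. Blocks] For each finite $t\subseteq D$ with $|t|>2k$, sets $Q(s,t)$ and maps $\lambda^t_x$ which, together with the frame restricted to $t$, form a block $K(t)$. Each $K(t)$ comes with an atlas $E(t)$.
\item[3. Sections] A \emph{section} $\ell$ over a face $s$ of $D$ assigns to each finite $u\supsetneq s$ a point $\ell(u)\in P(s,u)$, and also a point $\ell[u]\in Q(s,u)$ if $|u|>2k$. Two sections are \emph{equivalent} if they differ at only finitely many $u$. For each face $s$ we are given one equivalence class $L(s)$.
\item[4. Coherence] Let $r\subseteq D$ be finite with $|r|\geqslant 2k$, and choose $\ell_s\in L(s)$ for each face $s$ of $r$. Then for all but finitely many $x\in D\minus r$, putting $t=r\cup\{x\}$, we have
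\begin{equation}\label{coherent}
\lambda^t_x\bigl((\ell_s[t])_{s\subseteq r}\bigr)=\bigl(\ell_s(u)\bigr)_{s\subsetneq u\subseteq t,\ x\in u\minus s}.
\end{equation}
\end{description}
Equation~\eqref{coherent} only involves values of the sections at sets containing $x$. So if coherence holds for one choice of the $\ell_s$, it holds for all.

To express this in $\Loo$, take the universe to be the disjoint union of $D$ and all the sets $P(s,u)$, $Q(s,t)$, $E(t)$ and $L(s)$. Relations attach each element to the subsets of $D$ which index it. Further relations give the $\Z$-actions, the $\lambda^t_x$, the values of sections, and the fibre of $\sigma_u$ over each integer. For each $a\in K_m$ there is a symbol for the map $e\mapsto e(a)$.

The axioms say that each $E(t)$ is non-empty, that its elements are distinct isomorphisms of $K_{|t|}$ onto $K(t)$, and that they form one $\Gamma_{|t|}$-orbit. They say that each $L(s)$ is a non-empty set of distinct, pairwise equivalent sections, closed under changing a single value. All the conditions are expressed with a bounded number of nested quantifiers and countable conjunctions and disjunctions. Every model has cardinality $|D|$.

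The next lemma is a form of Kuratowski's theorem \cite{Kur}.

\begin{lemma}\label{kuratowski}
If $|X|\leqslant\aleph_n$, there is a finite-to-one map $\pi$ which assigns to each finite $u\subseteq X$ with $|u|\geqslant n+1$ a subset $\pi(u)\subseteq u$ of size $n+1$.
\end{lemma}

\begin{proof}
We use induction on $n\geqslant 0$, and may assume $X\subseteq\omega_n$. For $n=0$, put $\pi(u)=\{\max u\}$. For $n>0$, choose such a map $\pi_\alpha$ for each ordinal $\alpha<\omega_n$, with $n-1$ in place of $n$. Put $\pi(u)=\{\alpha\}\cup\pi_\alpha(u\minus\{\alpha\})$, where $\alpha=\max u$. Then $\pi(u)$ determines $\alpha$, and leaves finitely many possibilities for $u\minus\{\alpha\}$.
\end{proof}

\begin{lemma}\label{existence}
Let $X$ be an infinite set. If $|X|\leqslant\aleph_n$, or if $\tau$ has an infinite branch, then $\phi_\tau$ has a model with $D=X$.
\end{lemma}

\begin{proof}
In the first case, put $c_m=0$ for all $m>k$ and $Y(t)=\pi(t)$. In the second, let $(c_m)_{m>k}$ be a branch and put $Y(t)=t$. In both cases, for each finite $r$ with $|r|\geqslant 2k$, we have $x\in Y(r\cup\{x\})$ for all but finitely many $x$. Indeed, in the first case an exception has $\pi(r\cup\{x\})\subseteq r$, and $\pi$ is finite-to-one.

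Let each $P(s,u)$ be a copy of $\Z$, and let $\sigma_u$ be the sum of its arguments plus $c_{|u|}$. Write $0$ for the zero marking. For $|t|>2k$, take one point $q_s$ for each face of $t$. Set $\lambda_x(q|x)=0|x$ for $x\in Y(t)$, and leave the other $\lambda_x$ undefined. This satisfies $(*)$, because either $Y(t)\neq t$ or the zero marking is not bad. Embed this diagram in the Fra\"iss\'e limit to get a block $K(t)$, and choose an atlas on it.

Define $\ell_s(u)=0$, let $\ell_s[t]$ be the image of $q_s$ in $K(t)$, and let $L(s)$ be the class of $\ell_s$. Equation~\eqref{coherent} holds whenever $x\in Y(t)$, which gives coherence.
\end{proof}

\begin{lemma}\label{uniqueness}
Two models of $\phi_\tau$ of the same cardinality, at most $\aleph_n$, are isomorphic.
\end{lemma}

\begin{proof}
We may assume that the models $M$ and $M'$ have the same set $D$. Let $\pi$ be given by Lemma~\ref{kuratowski}, and choose $\ell_s\in L(s)$ and $\ell'_s\in L'(s)$ for every face $s$. Let $\theta$ be the isomorphism of frames which is the identity on $D$ and sends $\ell_s(u)$ to $\ell'_s(u)$ whenever $s\neq\pi(u)$.

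For a finite $r\subseteq D$ with $|r|\geqslant 2k$, let $S(r)$ be the set of $x\in D\minus r$ such that either
\begin{itemize}
\item \eqref{coherent} fails for the chosen sections, in $M$ or in $M'$, or
\item $x\in u$ for some $u$ with $\pi(u)\subseteq r$.
\end{itemize}
Then $S(r)$ is finite.

For $|t|>2k$, call a face $s$ \emph{exceptional for $t$} if $s=\pi(t\minus\{x\})$ for some $x\in t$ with $x\in S(t\minus\{x\})$. A given face $s$ is exceptional for only finitely many $t$. Indeed, there are finitely many $r$ with $\pi(r)=s$, and finitely many $x$ in each $S(r)$.

Let $h_t$ send $\ell_s[t]$ to $\ell'_s[t]$ for each face $s$ of $t$ which is not exceptional for $t$. We claim that $h_t$ is an isomorphism of finite diagrams, relative to $\theta$. Fix $x\in t$.

If $x\in S(t\minus\{x\})$, then some face of $t\minus\{x\}$ is exceptional. So neither the domain nor the range of $h_t$ contains a tuple to which $\lambda^t_x$ could apply.

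If $x\notin S(t\minus\{x\})$, the only tuple to consider is $(\ell_s[t])_{s\subseteq t\minus\{x\}}$, and \eqref{coherent} holds in both models. Each pair $(s,u)$ on its right-hand side has $x\in u$ and $s\subseteq t\minus\{x\}$. So $s\neq\pi(u)$ by the second clause in the definition of $S$, and hence $\theta(\ell_s(u))=\ell'_s(u)$. Thus $\theta$ carries the value of $\lambda^t_x$ in $M$ to its value in $M'$. This proves the claim.

By Lemma~\ref{blocks}, for each $t$ there is an isomorphism $K(t)\to K'(t)$ which preserves the atlases and extends both $h_t$ and the restriction of $\theta$. Distinct blocks meet only in the frame, so these isomorphisms are compatible. Together with $\theta$, they carry $\ell_s$ to a section which can differ from $\ell'_s$ only at those $u$ with $\pi(u)=s$, and at those $t$ for which $s$ is exceptional. There are finitely many of these. So $L(s)$ is carried onto $L'(s)$, and we have an isomorphism $M\to M'$.
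\end{proof}

\begin{proof}[Proof of Proposition~\ref{trees}]
Lemmas~\ref{existence} and~\ref{uniqueness} give (i) and one direction of (ii). For the other, suppose $\phi_\tau$ has arbitrarily large models. Expand them by a bijection from the universe to $D$, and by a function choosing $\ell_s\in L(s)$ for each face $s$. Apply Fact~\ref{km}, and take the image of the indiscernible sequence under the bijection. We get a model with a non-constant sequence $I\subseteq D$, indexed by $\Q$, which is indiscernible in the expanded language.

For each integer $c$, the condition $\sigma_u((\ell_s(u))_{s\subseteq u})=c$ is first-order in an enumeration of $u$. So there are integers $c_m$, for $m>k$, such that every $m$-element subset of $I$ has colour $c_m$.

Let $t\subseteq I$ be finite with $|t|>2k$, and let $x\in t$. Equation~\eqref{coherent} for $r=t\minus\{x\}$ is also first-order. If it failed at $x$, it would fail at each of the infinitely many points of $I$ in the same cut over $r$, contrary to coherence. So $q=(\ell_s[t])_{s\subseteq t}$ and the marking $p=(\ell_s(u))_{s\subsetneq u\subseteq t}$ satisfy $\lambda^t_x(q|x)=p|x$ for every $x\in t$. By $(*)$, the marking $p$ is not bad, so $(c_{k+1},\ldots,c_{|t|})\in\tau$. As $|t|$ can be arbitrarily large, $\tau$ has an infinite branch.

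It remains to check that the countable model is a Borel function of $\tau$. The Fra\"iss\'e limits can be built from a fixed enumeration of the finite diagrams. A frame on a finite set has only countably many automorphisms. So we can generate $\Gamma_m$ by one extension of each pair $(\theta,h)$ in Lemma~\ref{blocks}, found by a back-and-forth which always takes the first available element. The same rule gives the embeddings and atlases in Lemma~\ref{existence} for $X=\omega$. Each of these steps is Borel in $\tau$.
\end{proof}

\begin{remark}
Since $n$ is arbitrary in Proposition~\ref{trees}, the lower bound in Theorem~\ref{main}(b) still holds if we require categoricity in all of $\aleph_1,\ldots,\aleph_n$. If we require categoricity in every $\aleph_n$ and assume $2^{\aleph_n}<2^{\aleph_{n+1}}$ for all $n$, then Shelah's theorem turns the property into (a)(iv), which is coanalytic. So this drop in complexity does not occur at any finite stage.
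\end{remark}

\end{document}
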